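\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bMB}{b_{\mathrm{MB}}}
\newcommand{\bWC}{b_{\mathrm{WC}}}

\title{Beck's Chooser--Picker conjecture holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the biased Maker-Breaker and Waiter-Client games on an arbitrary hypergraph. Beck suggested that Waiter is always at least as strong as Maker, and Knox showed that the exact form of this conjecture is false. We prove that it is asymptotically true for every game. If Maker, as the second player, wins against bias $q$, then Waiter wins with bias $q-O(q^{2/3}\ln^{1/3}q)$, and needs no more rounds than Maker does. The error term depends neither on the board nor on the winning sets, and the leading constant $1$ is best possible. We also show that for every bias, including the unbiased case, the conjecture holds up to a factor of $2$.
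\end{abstract}

\section{Introduction}

Let $X$ be a finite set, the \emph{board}, and let $\cF\subseteq 2^X$ be a family of \emph{winning sets}. In each round of the $(1:q)$ \emph{Maker-Breaker game}, Breaker claims $q$ free elements of $X$ (all of them, if fewer are left), and then Maker claims one. Maker wins if she claims every element of some winning set. Note that in this paper Maker is the second player.

In each round of the $(1:b)$ \emph{Waiter-Client game}, Waiter offers $b+1$ free elements. Client keeps one of them and the others are discarded. The game ends when fewer than $b+1$ elements are free, and Waiter wins if Client owns a winning set. Beck~\cite{Beck02} introduced these games under the name Picker-Chooser games.

For a nonempty family $\cF$ of nonempty sets, we write $\bMB(\cF)$ for the largest bias at which Maker wins, and $\bWC(\cF)$ for the largest bias at which Waiter wins. These are the two \emph{threshold biases} of $\cF$.

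\subsection{Threshold bias and probabilistic intuition}

A recurring question about positional games is how the threshold bias responds when the board and the winning sets are kept, and only the way of distributing the elements is changed. The first comparison of this kind goes back to Chv\'atal and Erd\H os~\cite{CE}. It is known as the probabilistic intuition: perfect play often has the same threshold as random play. For connectivity and Hamiltonicity on $K_n$, for example, both thresholds are $(1+o(1))n/\ln n$~\cite{CE,GebSz,Kri}.

Such agreements are delicate. Groschwitz and Szab\'o~\cite{GS} showed that in the same games a Maker who plays at random against a perfect Breaker needs $(1+o(1))\ln\ln n$ moves for each move of her opponent. They also proposed to study Waiter-Client variants of their games.

For Waiter-Client games one half of the probabilistic intuition is a general theorem. Let $p_c(\cF)$ be the density at which a binomial random subset of $X$ contains a winning set with probability $1/2$. Nenadov~\cite{Nen} recently proved that $\bWC(\cF)+1\ge 1/(128\,p_c(\cF))$ for every $\cF$.

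\subsection{Beck's conjecture}

The subject of this paper is the direct comparison between the two deterministic games. Beck~\cite{Beck02,BeckBook} observed that Waiter seems to achieve whatever Maker can. Csernenszky, M\'andity and Pluh\'ar~\cite{CMP} stated this as a formal conjecture for unbiased games: if Maker wins as the second player, then Waiter wins on the same hypergraph. Its natural biased form is the inequality
\[
\bWC(\cF)\ge \bMB(\cF).
\]
The classical graph games support it, often with much room to spare~\cite{BHKL}. It is nevertheless far from obvious. Maker chooses her element after she has seen what Breaker took. Waiter must commit to a whole set, every element of which has to be a good move after the loss of all the others.

Knox~\cite{Knox} disproved the conjecture by an explicit unbiased example. Carmesin and Mogge~\cite{CM} proposed to repair it by strengthening the hypothesis. They introduce a ``stotting'' Maker, whose winning strategies give winning strategies for both Maker and Waiter.

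Under the original hypothesis, a weak general bound can be assembled from known results. Beck's biased Erd\H os--Selfridge criterion~\cite{Beck82}, the Park--Pham theorem~\cite{PP} and Nenadov's theorem together give $\bWC(\cF)+1=\Omega(\bMB(\cF)/\log|X|)$. This bound deteriorates with the size of the board, and it says nothing about the length of the game.

\subsection{Results}

Our main theorem says that Beck's conjecture can only fail by a lower order term.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every finite hypergraph $(X,\cF)$ and all integers $r\ge0$, $b\ge2$ and
\[
q\ \ge\ b+C\,b^{2/3}(\ln b)^{1/3}.
\]
If Maker wins the $(1:q)$ Maker-Breaker game within $r$ rounds, then Waiter wins the $(1:b)$ Waiter-Client game within $r$ rounds.
\end{thm}

\begin{cor}
For every sequence of games $\cF_n$ with $\bMB(\cF_n)\to\infty$ we have $\bWC(\cF_n)\ge(1-o(1))\,\bMB(\cF_n)$.
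\end{cor}

The next statement has a short proof and covers all biases.

\begin{thm}\label{thm:two}
Let $b\ge1$. If Maker wins the $(1:2b)$ Maker-Breaker game on $(X,\cF)$ within $r$ rounds, then Waiter wins the $(1:b)$ Waiter-Client game within $r$ rounds.
\end{thm}

When the board has size polynomial in the bias, as in the usual games on $K_n$, we obtain a smaller error term.

\begin{thm}\label{thm:small}
There is an absolute constant $C$ such that the conclusion of Theorem~\ref{thm:main} also holds whenever $b\geq 1$ and $q\ge b+C\sqrt{b\ln|X|}$.
\end{thm}

\noindent\textbf{Remarks.}
\textbf{1.} The leading constant $1$ cannot be improved: if every singleton is a winning set, then both thresholds equal $|X|-1$. By Knox's example, Theorem~\ref{thm:two} is best possible for $b=1$. There is no reverse inequality, since Waiter wins the Hamiltonicity game with a linear bias~\cite{BHKL}.

\textbf{2.} It matters that Maker moves second. With a single winning set of size one she wins as the first player against any bias, while Waiter loses. If she wins as the first player, then our theorems apply to the position after her opening move.

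\textbf{3.} The conjecture is also stated in a dual form, in which Waiter wants to keep Client from owning a winning set. Suppose that Breaker, with one element per turn, beats a Maker who starts and claims two elements per turn. Then Waiter achieves this dual goal in the unbiased game. Indeed, by Theorem~\ref{thm:two} he can force Client to own a transversal of $\cF$. Each offer is a pair, so he can exchange the roles of its two elements and obtain the transversal himself.

\subsection{Terminology and organization}

A \emph{position} is a pair $P=(S,U)$ of disjoint subsets of $X$. Here $S$ is the set owned by Maker or Client, and $U$ is the set of free elements. The position is \emph{won} if $S$ contains a winning set. For $i\in U$ and $A\subseteq X$ we write
\[
P+i=(S\cup\{i\},\,U\setminus\{i\}),\qquad P-A=(S,\,U\setminus A).
\]
We allow Breaker to claim fewer than $q$ elements in a turn. This does not help him, because Maker can pretend that he took the rest. In particular, a win for Maker within $r$ rounds persists when $q$ is decreased.

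A function on $2^U$ is \emph{$c$-Lipschitz} if adding one element to its argument changes its value by at most $c$. We write $x_+=\max(x,0)$. Throughout, $m=b+1$ is the size of an offer.

In Section~\ref{sec:list} we introduce blocking numbers and prove Theorem~\ref{thm:two}. Theorems~\ref{thm:main} and~\ref{thm:small} are proved in Section~\ref{sec:WC}. A standard concentration estimate is derived in the Appendix.

\section{The list strategy}\label{sec:list}

Fix Breaker's bias $q$. Let $\cW_r$ be the set of positions from which Maker, if it is her turn, wins with at most $r$ further moves. Thus $\cW_0$ consists of the won positions. For $r\ge1$, a position $P=(S,U)$ lies in $\cW_r$ if and only if it is won, or there is an $i\in U$ such that $(P+i)-A\in\cW_{r-1}$ for all $A$ with $|A|\le q$. Adding elements to $U$ preserves membership in $\cW_r$.

\begin{defin}
The \emph{blocking number} $\beta_r(P)$ is the least size of a set $A$ with $P-A\notin\cW_r$, if such a set of size at most $q$ exists. Otherwise $\beta_r(P)=q+1$.
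\end{defin}

So Maker wins the game within $r$ rounds exactly when $\beta_r(\emptyset,X)=q+1$. The next proposition is all that we shall use about the Maker-Breaker game.

\begin{prop}\label{prop:beta}
Let $P=(S,U)$ be a position and let $A\subseteq X$.
\begin{enumerate}[(i)]
\item We have $\beta_r(P)-|A|\le\beta_r(P-A)\le\beta_r(P)$.
\item If $P$ is not won and $|A|<\beta_r(P)$, then $r\ge1$ and there is an $i\in U\setminus A$ with $\beta_{r-1}((P+i)-A)=q+1$.
\end{enumerate}
\end{prop}

\begin{proof}
If $(P-A)-A'\notin\cW_r$, then $P-(A\cup A')\notin\cW_r$. This gives the lower bound in (i). The upper bound holds because removing free elements cannot help Maker. In (ii) the position $P-A$ lies in $\cW_r$ and is not won, so we can take $i$ to be Maker's winning move there.
\end{proof}

In the list strategy Waiter asks Maker for her move, then asks what she would play if that element were gone, and so on.

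\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $q=2b$. We show by induction on $r$ that Waiter wins within $r$ rounds from every position $P$ with $\beta_r(P)\ge b+1$. We may assume that $P$ is not won.

By Proposition~\ref{prop:beta}(ii) we have $r\ge1$, and we can successively choose distinct free elements $i_1,\dots,i_{b+1}$ with
\[
\beta_{r-1}\big((P+i_j)-\{i_1,\dots,i_{j-1}\}\big)=q+1\qquad(1\le j\le b+1).
\]
Waiter offers these elements. If Client keeps $i_j$, then the new position $P'$ arises from the displayed one by removing at most $b$ more elements. By Proposition~\ref{prop:beta}(i) we get $\beta_{r-1}(P')\ge q+1-b=b+1$.
\end{proof}

\section{Waiter vs Client}\label{sec:WC}

The list strategy loses a factor of $2$ because the early elements of the list were chosen with no regard to the later ones. To remove this asymmetry we draw the offer at random from an equilibrium, in which every offered element is, on average, a best reply to the random offer itself.

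The difficulty is that Maker's good reply may be tailored to the particular sample, so that no element is good on average. We show in Subsection~\ref{sec:peaks} that in this case a typical sample has a very large number of nearly good replies. In Subsection~\ref{sec:plan} we construct an offer that mixes the two kinds of elements. Elements drawn from a very large pool are unlikely to be needed soon, so Waiter can delay reporting their loss to Maker. This is carried out in Subsection~\ref{sec:queue}.

Throughout the section $m,\Delta,N$ are positive integers, with $N$ even, which satisfy
\begin{equation}\label{eq:param}
N\ge16m^2\qquad\text{and}\qquad 60\sigma\le\Delta\le m,\qquad\text{where }\sigma=\sqrt{2m\ln N}.
\end{equation}
Blocking numbers refer to the bias
\[
q=m+4\Delta .
\]
We call a position $P$ \emph{$r$-robust} if $\beta_r(P)\ge q+1-\Delta$. By Proposition~\ref{prop:beta}(ii), a $0$-robust position is won.

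\subsection{Near-maximizers of Lipschitz functions}\label{sec:peaks}

In this subsection $U$ is a finite set. The random set $A\subseteq U$ contains each $j\in U$ independently with probability $p_j$, where $\sum_jp_j\le2m$. Put $k=\ln N$. By \eqref{eq:param} we have $2\le k\le m$. The following estimates are proved in the Appendix.

\begin{lem}\label{lem:conc}
Let $u:2^U\to\mathbb R$ be $c$-Lipschitz.
\begin{enumerate}[(i)]
\item We have $\E(|A|+2m)^{k/2}\le(16m)^{k/2}$ and
\[
\E\,(u-\E u)_+^k\le(3c^2k)^{k/2}\;\E\Big[(|A|+2m)^{k/2}\,\mathbf 1_{\{u(A)>\min u\}}\Big].
\]
\item If $c=1$, then $\E(u-\E u)_+\le5\sigma$, and each of the events $u\ge\E u+14\sigma$ and $u\le\E u-14\sigma$ has probability at most $1/N$.
\end{enumerate}
\end{lem}

The point of the next lemma is that its bound does not depend on the number of functions. It is a product space relative of the ``multiple peaks'' phenomenon for Gaussian fields, studied by Chatterjee~\cite{Cha} and by Ding, Eldan and Zhai~\cite{DEZ}.

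\begin{lem}\label{lem:peaks}
Let $(t_i)_{i\in I}$ be a nonempty finite family of $1$-Lipschitz functions on $2^U$. Let $w$ be a $1$-Lipschitz function such that, at every point of $2^U$, fewer than $N$ of the $t_i$ exceed $w$. If $\E w\le\theta$ and $\E t_i\le\theta$ for all $i\in I$, then
\[
\E\max_{i\in I}t_i\le\theta+37\sigma .
\]
\end{lem}

\begin{proof}
Let $w'=\max(w,\theta)$ and $u_i=(t_i-w')_+$. By Lemma~\ref{lem:conc}(ii),
\[
\E w'\le\theta+\E(w-\E w)_+\le\theta+5\sigma,\qquad \E u_i\le\E(t_i-\E t_i)_+\le5\sigma .
\]
The functions $u_i$ are nonnegative and $2$-Lipschitz, and at every point fewer than $N$ of them are positive. Summing the bound of Lemma~\ref{lem:conc}(i) over $i$ therefore gives
\[
\sum_{i\in I}\E(u_i-\E u_i)_+^k\le(12k)^{k/2}\,N\,(16m)^{k/2}=N\big(\sqrt{96}\,\sigma\big)^k .
\]
Since $N^{1/k}=e$, Jensen's inequality yields $\E\max_i(u_i-\E u_i)_+\le e\sqrt{96}\,\sigma\le27\sigma$. The lemma now follows from
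\[
\max_it_i\le w'+\max_i\E u_i+\max_i(u_i-\E u_i)_+ .\qedhere
\]
\end{proof}

\subsection{Waiter plans one round}\label{sec:plan}

A \emph{queue} is a sequence $d=(d_1,\dots,d_m)$, each entry of which is either an element of $X$ or a blank. We regard $d_s$ as blank for $s>m$, and write $D_s$ for the set of non-blank entries among $d_1,\dots,d_s$. The queue will hold elements that have been discarded, but that the simulated Maker still believes to be free.

\begin{defin}\label{def:plan}
Fix a position $P=(S,U)$, an integer $r\ge1$ and a queue $d$. An element $i\in U\setminus D_s$ is \emph{good for $(H,s)$} if $(P+i)-(H\cup D_s)$ is $(r-1)$-robust. An \emph{$s$-plan} is a set $H\subseteq U\setminus D_s$ such that
\begin{enumerate}[(P1)]
\item $|H|\le m$ and $s\ge\Delta+m-|H|$,
\item every element of $H$ is good for $(H,s)$, and
\item either $|H|=m$, or at least $N/2$ elements outside $H$ are good for $(H,s)$.
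\end{enumerate}
\end{defin}

Waiter will offer $H$ together with $m-|H|$ of the elements provided by (P3). By (P1), more entries will leave the queue than enter it. It will be crucial that whether $H$ is an $s$-plan depends on the queue only through $D_s$.

\begin{lem}\label{lem:plan}
Let $P$ be an $r$-robust position that is not won. Then for every queue there is an $s$-plan for some $s$.
\end{lem}

\begin{proof}
For an integer $s\ge\Delta$, an element $i\in U$ and a set $A\subseteq U$, let
\[
t_i^s(A)=\begin{cases}\beta_{r-1}\big((P+i)-(A\cup D_s)\big)&\text{if }i\notin D_s,\\ 0&\text{if }i\in D_s.\end{cases}
\]
Let $w^s(A)$ be the $N$-th largest of the numbers $t_i^s(A)$, $i\in U$, with $w^s=0$ if $|U|<N$. By Proposition~\ref{prop:beta}(i), these functions are $1$-Lipschitz in $A$ and nonincreasing in both $A$ and $s$. Moreover, for $s>\Delta$,
\begin{equation}\label{eq:step}
t_i^s\ge t_i^{s-1}-1\qquad\text{whenever }i\ne d_s .
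\end{equation}
Note also that $t_i^s(A)$ does not depend on whether $i\in A$.

\medskip\noindent\emph{The equilibrium.}
Consider the nonempty compact convex set
\[
\Omega=\Big\{(p,y):\ p\in[0,1]^U,\ y\ge0,\ y+\sum_{j\in U}p_j=m+\Delta\Big\}.
\]
Given $(p,y)\in\Omega$, let $A$ contain each $j\in U$ independently with probability $p_j$. As $\sum_j p_j\le2m$, the lemmas of Subsection~\ref{sec:peaks} apply to $A$. Extend the functions $s\mapsto\E t_i^s$ and $s\mapsto\E w^s$ linearly between consecutive integers, and let $f_i(p,y)$ and $g(p,y)$ be their values at $\Delta+y$. The vector field $F=((f_i)_{i\in U},g)$ is continuous on $\Omega$.

We now argue as in the proof of Nash's theorem~\cite{Nash}. By Brouwer's theorem, the map that sends $z\in\Omega$ to the point of $\Omega$ nearest to $z+F(z)$ has a fixed point $z=(p,y)$. This point satisfies $\langle F(z),z'-z\rangle\le0$ for all $z'\in\Omega$. We keep it fixed from now on.

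Let $\theta$ be the least value of $F(z)$ on a positive coordinate of $z$. We can move a little mass from that coordinate to $y$, or to any $p_i<1$, without leaving $\Omega$. Hence
\begin{equation}\label{eq:nash}
\begin{aligned}
&f_i\le\theta\ \text{ if }p_i<1, &\qquad& g\le\theta,\\
&f_i\ge\theta\ \text{ if }p_i>0, && g\ge\theta\ \text{ if }y>0.
\end{aligned}
\end{equation}
Put $s=\Delta+\lceil y\rceil$.

\medskip\noindent\emph{The value of the equilibrium.}
Let $I=\{i\in U:p_i<1\}$. By Lemma~\ref{lem:conc}(ii), with probability at least $1-1/N$ we have $|A|\le m+\Delta-y+14\sigma$. In this case
\[
|A\cup D_s|\le m+2\Delta+14\sigma+1\le m+3\Delta<q+1-\Delta\le\beta_r(P).
\]
Proposition~\ref{prop:beta}(ii) then provides an $i\in U\setminus(A\cup D_s)$ with $t_i^s(A)=q+1$. Since $i\notin A$, we have $i\in I$ almost surely. So $I$ is nonempty, and
\[
\E\max_{i\in I}t_i^s\ge(1-1/N)(q+1)\ge q,
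\]
because $q+1\le5m+1\le N$. On the other hand, \eqref{eq:nash} and the monotonicity in $s$ give $\E w^s\le g\le\theta$, and $\E t_i^s\le f_i\le\theta$ for all $i\in I$. Lemma~\ref{lem:peaks} therefore implies
\begin{equation}\label{eq:theta}
\theta\ge q-37\sigma .
\end{equation}

\medskip\noindent\emph{The sample.}
We claim that with positive probability $A$ has the following three properties.
\begin{enumerate}[(a)]
\item $|A|\ge m+\Delta-y-14\sigma$.
\item Every $i\in A$ satisfies $p_i>0$ and $t_i^s(A)\ge\E t_i^s-14\sigma$.
\item If $y>0$, then $w^{s-1}(A)\ge\E w^{s-1}-14\sigma$.
\end{enumerate}
By Lemma~\ref{lem:conc}(ii), each of (a) and (c) fails with probability at most $1/N$. The event $i\in A$ is independent of $t_i^s(A)$, so (b) fails with probability at most $\sum_ip_i/N\le2m/N$. As $2m+2<N$, the claim follows.

Fix such an $A$ and let $A'=A\setminus\{d_s\}$. Choose $H\subseteq A'$ with $|H|=\min(m,|A'|)$. We show that $H$ is an $s$-plan.

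By (a) and $\Delta\ge14\sigma+1$ we have $|A'|\ge m-y$. Thus $m-|H|\le y\le s-\Delta$, which is (P1).

Let $i\in H$. From \eqref{eq:step} and \eqref{eq:nash} we get $\E t_i^s\ge f_i-1\ge\theta-1$. Together with (b) and \eqref{eq:theta} this gives
\[
t_i^s(H)\ge t_i^s(A)\ge q-51\sigma-1\ge q+1-\Delta>0 .
\]
Hence $i\notin D_s$, and $i$ is good for $(H,s)$. This proves that $H\subseteq U\setminus D_s$ and that (P2) holds.

Finally, suppose that $|H|<m$. Then $y>0$, so $\E w^{s-1}\ge g\ge\theta$. By (c) and \eqref{eq:theta} we have $w^{s-1}(A)\ge q-51\sigma>0$. So at least $N$ elements $i$ satisfy $t_i^{s-1}(A)\ge q-51\sigma$. By \eqref{eq:step}, each of them other than $d_s$ satisfies $t_i^s(H)\ge q-51\sigma-1\ge q+1-\Delta$, and is therefore good for $(H,s)$. At least $N-1-m\ge N/2$ of these good elements lie outside $H$. This is (P3).
\end{proof}

On a small board the second alternative in (P3) cannot occur, and no queue is needed.

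\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $\emptyset\notin\cF$. Since Maker wins as the second player against a bias of at least $b$, we have $|X|\ge b+1=m\ge2$. Let $N=16|X|^2$ and $\Delta=\lceil60\sqrt{2m\ln N}\,\rceil$. Then $m+4\Delta\le b+C\sqrt{b\ln|X|}$ for a suitable absolute constant $C$. So Maker wins within $r$ rounds against bias $m+4\Delta$.

If $\Delta>m$, this bias exceeds $2b$, and we are done by Theorem~\ref{thm:two}. Otherwise \eqref{eq:param} holds, and the initial position is $r$-robust. In an $r$-robust position that is not won, Waiter applies Lemma~\ref{lem:plan} to the queue consisting of blanks. As $N/2>|X|$, the resulting plan $H$ has exactly $m$ elements, and he offers it. By (P2), every choice of Client leads to an $(r-1)$-robust position. Induction on $r$ completes the proof.
\end{proof}

\subsection{Waiter delays reporting his losses}\label{sec:queue}

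We now turn to arbitrary boards. Let $m$ be large and set
\[
\Delta=\big\lceil25\,m^{2/3}(\ln m)^{1/3}\big\rceil,\qquad z_j=(6m)^{\lceil j/\Delta\rceil}\quad(1\le j\le m),\qquad N=16m^2z_m .
\]
For large $m$ we have $\Delta\le m$ and $\ln N\le2(m/\Delta)\ln m$. Consequently
\[
60\sigma\le120\,m\sqrt{(\ln m)/\Delta}\le\Delta,
\]
so \eqref{eq:param} holds.

An element in the queue causes trouble if a plan uses it before it has been reported. We exclude this by forbidding a bounded number of values for each entry of the queue.

\begin{defin}
A \emph{filter} $Z$ assigns, for every $1\le j\le m$, to each possible initial segment $(d_1,\dots,d_{j-1})$ of a queue a set $Z(d_1,\dots,d_{j-1})\subseteq X$ of size at most $z_j$. A queue, or an initial segment of one, \emph{passes} $Z$ if each of its entries satisfies $d_j\notin Z(d_1,\dots,d_{j-1})$. The filter \emph{certifies} $(P,r)$ if, for every queue $d$ that passes it, Waiter wins the $(1:b)$ game from $P-D_m$ within $r$ rounds.
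\end{defin}

Note that a blank is never forbidden.

\begin{prop}\label{prop:filter}
For every $r$-robust position $P$ there is a filter that certifies $(P,r)$.
\end{prop}

\begin{proof}
We use induction on $r$. If $P$ is won, then every filter certifies $(P,r)$. This includes the case $r=0$. So let $P=(S,U)$ be $r$-robust and not won.

Given a queue $d$, let $s$ be the least integer for which an $s$-plan exists. There is one by Lemma~\ref{lem:plan}. Choose an $s$-plan $H$. If $|H|=m$, let $G=\emptyset$. Otherwise let $G$ be a set of exactly $N/2$ elements outside $H$ that are good for $(H,s)$. For each $i\in H\cup G$ the position
\[
P_i=(P+i)-(H\cup D_s)
\]
is $(r-1)$-robust. By induction we can choose a filter $Z_i$ that certifies $(P_i,r-1)$. We make all these choices by a fixed rule that depends only on $s$ and $D_s$.

\medskip\noindent\emph{The filter.}
The initial segment $(d_1,\dots,d_{j-1})$ determines whether $s\le j-1$. If this is the case, it also determines $s$, $H$, $G$ and the filters $Z_i$. Hence we may define $Z(d_1,\dots,d_{j-1})$ as follows. If $s\ge j$, it is empty. If $s\le j-1$, it consists of
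\begin{itemize}
\item the elements of $H$,
\item the elements that lie in $Z_i(d_{s+1},\dots,d_{j-1})$ for some $i\in H$, and
\item if $G\ne\emptyset$, the elements that lie in $Z_i(d_{s+1},\dots,d_{j-1})$ for at least $|G|/(4m)$ indices $i\in G$.
\end{itemize}
By double counting there are at most $4mz_{j-s}$ elements of the third kind. Since $s\ge\Delta$, the total number of forbidden elements is at most
\[
m+mz_{j-s}+4mz_{j-s}\le6mz_{j-s}\le z_j .
\]
So $Z$ is a filter. It remains to show that it certifies $(P,r)$.

\medskip\noindent\emph{The offer.}
Let $d$ be a queue that passes $Z$. Let $d'=(d_{s+1},\dots,d_m)$, which is the empty sequence if $s\ge m$. By the definition of $Z$, the set $H$ contains no entry of $d'$, and $d'$ passes $Z_i$ for every $i\in H$. Also $H\cap D_s=\emptyset$, so all elements of $H$ are free in $P-D_m$.

Let $\ell=m-|H|$. If $\ell>0$, let $G'$ be the set of those $i\in G$ which do not occur in $d$ and for which $d'$ passes $Z_i$. At most $m\le|G|/4$ elements of $G$ occur in $d$. Each entry of $d'$ is forbidden by $Z_i$ for fewer than $|G|/(4m)$ indices $i\in G$. Therefore
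\[
|G'|\ge|G|/2=4m^2z_m .
\]
Choose $i_1,\dots,i_\ell\in G'$ independently and uniformly at random, and let
\[
Q=H\cup\{i_1,\dots,i_\ell\}.
\]
If $\ell=0$, there is nothing to choose and $Q=H$.

For each of the $m$ possible picks $i$ of Client, we form a queue $d^{(i)}$. It starts with $d'$, continues with $i_1,\dots,i_\ell$, and is filled up with blanks. If the pick is $i=i_a$, we leave out the term $i_a$. There is enough room for these entries, since $\ell\le\min(s,m)$ by (P1) and so $(m-s)_++\ell\le m$.

Fix a pick, and condition on its value if it is one of the $i_a$. The initial segment $d'$ passes $Z_i$. Reveal the remaining random entries of $d^{(i)}$ one at a time. Each of them is uniformly distributed on $G'$, and so is forbidden by $Z_i$ with probability at most $z_m/|G'|$. Thus the probability that some $d^{(i)}$ fails to pass $Z_i$ is at most $m^2z_m/|G'|\le1/4$. The probability that $i_1,\dots,i_\ell$ are not distinct is at most $m^2/|G'|\le1/4$.

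Hence we can fix a choice for which $Q$ consists of $m$ distinct elements, all free in $P-D_m$, and $d^{(i)}$ passes $Z_i$ for every $i\in Q$. Waiter offers $Q$. If Client keeps $i$, the new position is $(P+i)-(D_m\cup Q)$. This is exactly $P_i$ with the entries of $d^{(i)}$ removed. As $Z_i$ certifies $(P_i,r-1)$, Waiter wins within $r-1$ further rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b_0$ be an absolute constant such that the parameters of this subsection satisfy \eqref{eq:param} whenever $b\ge b_0$. Choose $C$ so large that $b+Cb^{2/3}(\ln b)^{1/3}$ is at least $2b$ for $2\le b<b_0$, and at least $m+4\Delta$ for $b\ge b_0$.

For $b<b_0$ the statement follows from Theorem~\ref{thm:two}. For $b\ge b_0$, Maker wins within $r$ rounds against bias $m+4\Delta$, so $(\emptyset,X)$ is $r$-robust. By Proposition~\ref{prop:filter} some filter certifies $((\emptyset,X),r)$. The queue consisting of blanks passes every filter. Hence Waiter wins from $(\emptyset,X)$ within $r$ rounds.
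\end{proof}

\section{Remarks and Open Problems}

Our theorems hold for every family and preserve the number of rounds. They therefore also apply to scoring games. Given any increasing function on $2^X$, Waiter can force every score that Maker can guarantee in $r$ rounds, in the same time and at asymptotically the same bias. Read in the other direction, every winning strategy for Client yields one for Breaker at asymptotically the same bias.

The true order of the error term remains open. Let $\gamma(q)$ be the maximum of $q-\bWC(\cF)$ over all families with $\bMB(\cF)=q$. We have shown that
\[
\gamma(q)\le\lceil q/2\rceil\qquad\text{and}\qquad\gamma(q)=O(q^{2/3}\ln^{1/3}q),
\]
while Knox's example shows that $\gamma$ is not identically zero. We do not know whether $\gamma$ is bounded. The exponent $2/3$ comes from balancing the sampling error $\sigma$ against the rate $\Delta$ at which the queue is emptied, and we see no reason for it to be optimal.

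Finally, the Waiter-Client threshold now has two universal lower bounds: $\bMB(\cF)$, and by~\cite{Nen} a constant multiple of $1/p_c(\cF)$. It would be very interesting to know whether $\bMB(\cF)=O(1/p_c(\cF))$ always holds. This would say that one half of the probabilistic intuition is valid in every Maker-Breaker game. Our method does not decide it, since Client always keeps one element of an offer, whereas a random set may miss the offer altogether.

\section{Appendix}

We use the following inequality of Boucheron, Bousquet, Lugosi and Massart~\cite[Theorem~2]{BBLM}. Let $Y$ be a function of finitely many independent random variables $\xi_j$. Let $Y_j$ be its value when $\xi_j$ is replaced by an independent copy, and put
\[
V^+=\sum_j\E\big[(Y-Y_j)_+^2\,\big|\,\xi\big].
\]
Then for every real $k\ge2$,
\begin{equation}\label{eq:bblm}
\E\,(Y-\E Y)_+^k\le(2\kappa k)^{k/2}\,\E\,(V^+)^{k/2},
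\end{equation}
where $\kappa<1.271$ is an absolute constant. We only need that $2\kappa<3$.

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
(i) Let $h=k/2$ and $\lambda=h/(2m)\le1$. For all $x\ge0$ we have $x^h\le(h/(e\lambda))^he^{\lambda x}$. Moreover $\E e^{\lambda|A|}\le\exp(2m(e^\lambda-1))\le e^{2h}$. Hence
\[
\E(|A|+2m)^h\le(2m/e)^h\,e^{h}\,e^{2h}=(2e^2m)^h\le(16m)^h .
\]
Now apply \eqref{eq:bblm} to $Y=u(A)$, with $\xi_j$ the indicator of $j\in A$. Resampling $\xi_j$ changes $A$ with probability at most $1$ if $j\in A$, and with probability $p_j$ otherwise. So $V^+\le c^2(|A|+2m)$. If $u(A)=\min u$, then no resampling decreases $u$, and $V^+=0$. This gives the second inequality.

(ii) For $c=1$, part (i) yields $\E(u-\E u)_+^k\le(48km)^{k/2}\le(5\sigma)^k$. By Jensen's inequality $\E(u-\E u)_+\le5\sigma$. By Markov's inequality,
\[
\Pr[u\ge\E u+14\sigma]\le(5/14)^k\le e^{-k}=1/N .
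\]
The bound on the lower tail follows by considering $-u$.
\end{proof}

\end{document}
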